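\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oA}{\mathcal{A}}
\newcommand{\oD}{\mathcal{D}}
\newcommand{\oE}{\mathcal{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\Ncyc}{N^{cyc,C_m}_{\sma}}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{conv}[equation]{Convention}
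\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Norms for the circle group]
{Comparing norms for the circle group by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Hill, and Mandell use factorization homology to define
relative norms for compact Lie groups, and they prove that for
$C_m<S^1$ their norm agrees with the one built from the twisted cyclic
bar construction. We give a short proof of this theorem in its full
point-set form: the comparison is by natural equivariant homotopy
equivalences, with no cofibrancy hypothesis. On the universal cover of
the circle both constructions are parametrized by convex sets, and the
comparison is given by the two projections from their product.
\end{abstract}

\maketitle

\section*{Introduction}

The Hill--Hopkins--Ravenel norm \cite{HHR} is a smash power indexed on
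a finite orbit $G/H$. When the orbit has positive dimension, something
has to replace the smash power, and for the circle group there are two
candidates. Angeltveit, Blumberg, Gerhardt, Hill, Lawson, and Mandell
\cite{ABGHLM} define $N_{C_m}^{S^1}$ by a twisted cyclic bar
construction. Blumberg, Hill, and Mandell \cite{Norms} define it by
factorization homology over $S^1/C_m$, as one case of a proposal for
all compact Lie groups. The main theorem of \cite{Norms}, Theorem~5.1
there, says that the two agree.

Comparisons of this kind are familiar in $\infty$-categories.
Lurie \cite[5.5.3.11]{Lurie} and Ayala--Francis \cite[3.19]{AF}
identify factorization homology of the circle with Hochschild homology,
and Horev \cite[\S7]{Horev} obtains the twisted theory as the geometric
fixed points of an equivariant factorization homology. The theorem of
\cite{Norms} is more rigid. Both norms end with a point-set change of
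universe, which need not preserve weak equivalences, and the theorem
supplies actual equivariant homotopy equivalences, which it does
preserve.

The proof in \cite{Norms} deforms one construction into the other. It
replaces smooth embeddings by affine ones, enlarges both the embedding
spaces and the little intervals operad so that intervals can shrink to
points, and then restricts to the intervals of length zero. Each step
needs its own homotopy equivalence, and a coequalizer argument
identifies the result with the cyclic bar construction.

Our aim here is to show that no deformation is needed. May
\cite{GILS} compares two $E_\infty$ operads by projecting from their
product. This does not apply directly to configurations on a circle,
where the product would have the homotopy type of a union of tori. It
does apply once the configurations are lifted to the real line. The
lifted spaces of intervals and of points are both convex, so we can
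take their product first and divide by the deck transformations
afterwards. This product is the only auxiliary module in the proof. It
inherits all its structure from its factors, no new operad appears, and
one straight-line homotopy handles both projections.

Apart from May's product trick, we borrow the following ideas. Right
modules with cyclic symmetry over a non-symmetric operad appear in work
of Markl \cite{Markl} and Angeltveit \cite{Angeltveit}. Lifting to the
line is the usual passage from the cyclic to the paracyclic category;
see \cite{Drinfeld} and \cite[App.~B]{NS}. The description of the cyclic
bar construction by labeled points and its value on a free ring are
classical, and their twisted forms are in \cite[\S5]{Norms}, as is the
use of linear homotopies on embedding spaces.

We use definitions from \cite{Norms} but none of its results.
Section~\ref{sec:norms} states the theorem, and
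Sections~\ref{sec:periodic} and~\ref{sec:convex} prove it.
Section~\ref{sec:zigzag} is not needed for the comparison of norms. It
recovers the particular intermediate terms named in
\cite[5.1]{Norms}, with a small correction to one arrow.

\section{The two norms for the circle group}\label{sec:norms}

This section writes out the two constructions in the coordinates that
we use and then states the comparison.

\begin{conv}
Spaces are compactly generated and weak Hausdorff. A
\term{$G$-spectrum} is an orthogonal spectrum indexed on $\bR^\infty$
with an action of $G$. We fix $m\geq1$, and a \term{ring} is an
associative monoid in $C_m$-spectra. Put $\ell=2\pi/m$ and
$S^1=\bR/2\pi\bZ$, so that $S^1/C_m=\bR/\ell\bZ$ and the class $g$ of
$\ell$ generates $C_m$. In a \term{natural homotopy equivalence}, the
map, its inverse, and both homotopies are natural and equivariant.
\end{conv}

Formulas written with elements abbreviate maps assembled from maps of
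parameter spaces, permutations of smash factors, group actions, units,
and multiplications. For example, for a $C_m$-spectrum $X$ and
$n\geq1$, the smash power $X^{(n)}$ has the automorphism
\[
\tau(x_1,\dots,x_n)=(gx_n,x_1,\dots,x_{n-1}),\qquad \tau^{mn}=\id.
\]

Our operads are non-symmetric. An operad $\oO$ gives a monad
$\bO X=\bigvee_{n\geq0}\oO(n)_+\sma X^{(n)}$ on $C_m$-spectra. The
terminal operad $\oA$ gives the free ring monad $\bT$, and the map
$\oO\to\oA$ makes every ring an $\bO$-algebra. The little intervals
operad $\oD$ gives the monad $\bar\bD$ of \cite[3.19]{Norms}. A point
of $\oD(n)$ is a list of maps $t\mapsto v_i+r_it$, with $r_i>0$, that
carry $D=(-1,1)$ to disjoint subintervals of $D$ in increasing order.
For a functor $L$ with a right $\bO$-action, $B(L,\bO,R)$ is the
geometric realization of the bar construction $B_q=L\bO^qR$ of
\cite[\S9]{GILS}.

\begin{cons}[{\cite[3.3, 3.7, 3.19]{Norms}}]
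Let $\oE(n)$ be the space of $C_m$-framed embeddings of
$D\times\{1,\dots,n\}$ in $S^1/C_m$. The frame bundle is
$S^1\to S^1/C_m$, and $C_m$ acts trivially on the tangent line. A point
of $\oE(n)$ is therefore a list of $n$ pairs $(f_i,a_i)$, where the
$f_i\colon D\to S^1$ are smooth maps that together project to an
embedding in $S^1/C_m$, and
$a_i\colon D\times[0,1]\to\GL_1(\bR)$ is a homotopy from $1$ to the
derivative $f_i'$. We use the smooth compact-open topology for $f_i$
and the compact-open topology for $a_i$. The circle rotates all the
$f_i$ at once, and $\Sigma_n\wr C_m$ acts on the right by permuting the
pairs and rotating the $f_i$ separately. A little interval
$\lambda(t)=v+rt$ acts by
\begin{equation}\label{eq:precompose}
(f,a)\circ\lambda=
\bigl(f\circ\lambda,\ (t,s)\mapsto r^sa(\lambda(t),s)\bigr).
\end{equation}
This gives a right $\bar\bD$-action on the $S^1$-spectrum valued functor
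\[
\bar\bE X=\bigvee_{n\geq0}\oE(n)_+\sma_{\Sigma_n\wr C_m}X^{(n)},
\]
and by definition $\bar B_{C_m}(S^1/C_m;R)=B(\bar\bE,\bar\bD,R)$.
\end{cons}

\begin{cons}[{\cite[\S8]{ABGHLM}}]\label{cons:cyc}
The twisted cyclic bar construction of a ring $R$ has $R^{(q+1)}$ in
degree $q$. The degeneracies insert the unit, the faces $d_i$ for $i<q$
multiply adjacent factors, and $d_q=d_0\tau$. Together with $\tau$,
these operators define a contravariant functor on the $m$-cyclic
category $\Lambda_m$. Its realization $\Ncyc R$ gets a circle action
from its standard presentation as the coend over $\Lambda_m$ of
$(S^1\times\Delta^q)_+\sma R^{(q+1)}$ \cite[1.6, 1.8]{Cyclotomic}.

To spell out this coend, for $n\geq1$ put
\[
C(n)=\{p\in\bR^n\mid p_1\leq\dots\leq p_n\leq p_1+\ell\},\qquad
\tau p=(p_n-\ell,p_1,\dots,p_{n-1}).
\]
The point $p_1$ and the $n$ gaps, divided by $\ell$, identify
$C(n)/2\pi\bZ$ with $S^1\times\Delta^{n-1}$. The coend is then the
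quotient of $\bigvee_{n\geq1}C(n)_+\sma R^{(n)}$ by the following
relations on lists of points $p_i$ with labels $x_i$.
\begin{enumerate}
\item[(a)] $(p;x)\sim(\tau p;\tau x)$.
\item[(b)] If $p_i=p_{i+1}$, these two points can be merged into one
with label $x_ix_{i+1}$.
\item[(c)] If $n\geq2$, a point labeled by the unit can be deleted.
\end{enumerate}
Relation (a), applied $mn$ times, includes the reduction modulo $2\pi$.
The circle acts by translating $p$.
\end{cons}

We can now state the comparison. The functors $\bar C$ and $\bar P$ in
it are defined in the next two sections.

\begin{thm}\label{thm:main}
For every ring $R$ there are natural homotopy equivalences of
$S^1$-spectra
\[
\bar B_{C_m}(S^1/C_m;R)\longleftarrow B(\bar P,\bar\bD,R)
\longrightarrow B(\bar C,\bT,R)
\]
and a natural isomorphism of $S^1$-spectra
\[
B(\bar C,\bT,R)\iso\Ncyc B(\bT,\bT,R).
\]
Both arrows are realizations of simplicial maps that are natural
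homotopy equivalences in each degree.
\end{thm}

Let $U$ be a complete $S^1$-universe and $U_{C_m}$ its restriction to
$C_m$. The norms of \cite[4.1]{Norms} and \cite[8.2]{ABGHLM} are
obtained from $\bar B_{C_m}(S^1/C_m;-)$ and $\Ncyc$ by precomposing with
$I_{U_{C_m}}^{\bR^\infty}$ and postcomposing with $I_{\bR^\infty}^U$.
These change of universe functors are strong symmetric monoidal
equivalences of topological categories \cite[V.1.5]{MM}, so they
preserve homotopies and commute with $B(\bT,\bT,-)$. The theorem
therefore gives the comparison of norms in \cite[5.2]{Norms}.

\begin{cor}
For an associative ring orthogonal $C_m$-spectrum $A$ indexed on
$U_{C_m}$, the factorization homology norm of $A$ and the cyclic bar
construction norm of $B(\bT,\bT,A)$ are naturally homotopy equivalent
as orthogonal $S^1$-spectra indexed on $U$.
\end{cor}

\section{Periodic modules}\label{sec:periodic}

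We now put both constructions in a common form by lifting them to the
real line. Everything in this section is an isomorphism; homotopies
enter only in the next.

\begin{defn}
A \term{periodic module} $K$ over an operad $\oO$ consists of spaces
$K(n)$ for $n\geq1$, each with an action $k\mapsto k+\theta$ of $\bR$
and a commuting homeomorphism $\tau$ with $\tau^nk=k-\ell$, together
with composition maps
\[
K(n)\times\oO(j_1)\times\dots\times\oO(j_n)\longrightarrow K(j),
\qquad j=j_1+\dots+j_n\geq1.
\]
These must be associative and unital, commute with translation, and
satisfy
\begin{equation}\label{eq:tau}
(\tau k)\circ(o_n,o_1,\dots,o_{n-1})
=\tau^{j_n}\bigl(k\circ(o_1,\dots,o_n)\bigr).
\end{equation}
For a $C_m$-spectrum $X$, we define
\[
\bar KX=\bS\vee\bigvee_{n\geq1}\bigl(K(n)_+\sma X^{(n)}\bigr)/\tau,
\]
where $\tau$ acts diagonally.
\end{defn}

Translation by $2\pi$ is $\tau^{-mn}$ on $K(n)$, and $\tau^{mn}$ is the
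identity on $X^{(n)}$. Translation therefore makes $\bar KX$ an
$S^1$-spectrum, with trivial action on $\bS$. We get a right action
$\bar K\bO X\to\bar KX$ by using composition on the summands with $j>0$
and collapsing the parameter spaces to a point on the summands with
$j=0$. This is well defined by \eqref{eq:tau}, since moving the last
block of $j_n$ factors to the front and applying $g$ to it is the map
$\tau^{j_n}$ of $X^{(j)}$.

The spaces $C(n)$ form a periodic $\oA$-module $C$, in which composition
repeats the point $p_i$ exactly $j_i$ times. Our other example is the
following.

\begin{cons}
A \term{framed interval} is a pair $e=(f,a)$, where $f\colon D\to\bR$
is smooth and $a\colon D\times[0,1]\to(0,\infty)$ is a homotopy from $1$
to $f'$. Put $e+\theta=(f+\theta,a)$, and write $e_1<e_2$ when every
value of $f_1$ is less than every value of $f_2$. Let
\[
F(n)=\{(e_1,\dots,e_n)\mid e_1<\dots<e_n<e_1+\ell\},
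\qquad \tau e=(e_n-\ell,e_1,\dots,e_{n-1}).
\]
This is a periodic $\oD$-module $F$: composition replaces $e_i$ by the
list of its composites \eqref{eq:precompose} with the little intervals
of $o_i$.
\end{cons}

\begin{prop}\label{prop:F}
There is an isomorphism of right $\bar\bD$-functors
$\bar F\iso\bar\bE$.
\end{prop}

\begin{proof}
Both functors have $\bS$ as the summand for $n=0$. For $n\geq1$, let
$Y$ be the space of lists of $n$ framed intervals that project to an
embedding in $\bR/\ell\bZ$. A path in $\GL_1(\bR)$ that starts at $1$
stays positive, so reduction modulo $2\pi$ is a covering map
$Y\to\oE(n)$ with group $(2\pi\bZ)^n$. The $n$th summand of $\bar\bE X$
is thus $Y_+\sma_\Gamma X^{(n)}$, where $\Gamma=\Sigma_n\wr\ell\bZ$ acts
freely on $Y$ and $\ell$ acts on $X$ by $g$.

For a point of $Y$, the $\ell\bZ$-translates of its intervals are
pairwise disjoint, and hence linearly ordered, with $n$ in each period.
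Its $\Gamma$-orbit meets $F(n)$ in the lists of $n$ consecutive
translates, and these form a single $\tau$-orbit. Moreover, $F(n)$ is
open in $Y$, since it is cut out by
$f_1(0)<\dots<f_n(0)<f_1(0)+\ell$. It follows that
$Y\iso F(n)\times_{\langle\tau\rangle}\Gamma$. The labeled interval
$(e_n,x_n)$ is identified with $(e_n-\ell,gx_n)$, so
\[
Y_+\sma_\Gamma X^{(n)}\iso\bigl(F(n)_+\sma X^{(n)}\bigr)/\tau.
\]
On both sides the circle acts by translation and $\bar\bD$ acts by
\eqref{eq:precompose}.
\end{proof}

\begin{prop}\label{prop:C}
There is an isomorphism of right $\bT$-functors
$\bar C\iso\Ncyc\circ\bT$, and hence a natural isomorphism
$B(\bar C,\bT,R)\iso\Ncyc B(\bT,\bT,R)$.
\end{prop}

\begin{proof}
In $\Ncyc\bT X$ the labels are words in $X$. The action map
$\bar C\bT X\to\bar CX$ replaces a point labeled by a word with one copy
of that point for each letter. This respects relations (a)--(c), so it
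defines an $S^1$-map $\Ncyc\bT X\to\bar CX$.

In the other direction, regard letters as words of length one, and send
the summand $\bS$ to a single point labeled by the empty word. The
position of that point does not matter, because (c) gives
$(p;1)\sim(p,p';1,1)\sim(p';1)$ for $p\leq p'\leq p+\ell$. The composite
on $\bar CX$ is visibly the identity. So is the composite on
$\Ncyc\bT X$, since (b) splits words into letters and (c) removes empty
words. By construction, the map $\Ncyc\bT\bT X\to\Ncyc\bT X$ induced by
the monad multiplication corresponds to the action map of $\bar C$.

We obtain a simplicial isomorphism
$B_\bullet(\bar C,\bT,R)\iso\Ncyc B_\bullet(\bT,\bT,R)$. Smash powers
and colimits commute with geometric realization, so $\Ncyc$ does too,
and the last assertion follows.
\end{proof}

\section{Convexity and the comparison}\label{sec:convex}

The modules $F$ and $C$ share a property that forces any map between
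such modules to be an equivalence.

\begin{defn}
A periodic module $K$ is \term{convex} if each $K(n)$ is a nonempty
convex subset of a topological vector space (with the $k$-ified
topology), $\tau$ and the translations are affine, and there is a map
$c\colon K(n)\to\bR$ with $c(k+\theta)=c(k)+\theta$. An operad $\oO$ is
\term{admissible} if its spaces are contractible and $(\oO(1),\id)$ is
an NDR pair.
\end{defn}

The module $C$ is convex, with $c(p)=p_1$. So is $F$, with
$c(e)=f_1(0)$, because the conditions
\[
a_i>0,\quad a_i(t,0)=1,\quad a_i(t,1)=f_i'(t),\quad
f_i(t)<f_{i+1}(t')\qquad(f_{n+1}=f_1+\ell)
\]
are linear equations and inequalities in the pairs $(f_i,a_i)$. The
operad $\oA$ is admissible, and so is $\oD$: its spaces are convex, and
the function $1-r$ and the linear contraction to $\id$ give the NDR
structure.

\begin{prop}\label{prop:convex}
Let $K$ and $K'$ be convex periodic modules. Every map
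$\phi\colon K(n)\to K'(n)$ that is equivariant for $\tau$ and the
translations is an equivariant homotopy equivalence.
\end{prop}

\begin{proof}
The affine map $\sigma k=\tau k+\ell/n$ commutes with translations and
satisfies $\sigma^n=\id$. We may use it in place of $\tau$. Averaging a
$\sigma$-orbit gives a $\sigma$-fixed point $k_0\in K(n)$, and then
\[
\psi(k')=k_0+\frac1n\sum_{i=1}^{n}c(\sigma^ik')
\]
is an equivariant map $K'(n)\to K(n)$. The straight-line homotopies from
$\psi\phi$ and $\phi\psi$ to the identity maps are equivariant because
the actions are affine.
\end{proof}

To pass to bar constructions we need the usual fact that realization
preserves levelwise homotopy equivalences of proper simplicial objects.
We give the details in the next two proofs because we want the result
naturally in $R$. Call a natural map $L\to M$ of $S^1$-spectra a
\term{natural cofibration} if $M\sma[0,1]_+$ retracts onto its mapping
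cylinder naturally and equivariantly.

\begin{prop}\label{prop:proper}
If $K$ is a periodic module over an admissible operad $\oO$, then the
latching maps of $B_\bullet(\bar K,\bO,R)$ are natural cofibrations.
\end{prop}

\begin{proof}
Let $q>0$, the case $q=0$ being trivial. Apart from a degenerate summand
$\bS$, the spectrum $\bar K\bO^qR$ is the quotient by $\tau$ of
\[
\bigvee_\Phi\bigl(K(n_0)\times O_1(\Phi)\times\dots\times
O_q(\Phi)\bigr)_+\sma R^{(n_q)}.
\]
Here $\Phi$ runs over the chains of order-preserving maps
$\underline n_q\to\dots\to\underline n_0$ of sets
$\underline n=\{1,\dots,n\}$ with $n_0\geq1$. The space $O_i(\Phi)$ has
one factor $\oO(j)$ for each fiber of
$\underline n_i\to\underline n_{i-1}$, where $j$ is the size of the
fiber. On these spaces $\tau$ only permutes the chains and the factors.

Let $O_i'(\Phi)\subset O_i(\Phi)$ be the point $(\id,\dots,\id)$ if
$\underline n_i\to\underline n_{i-1}$ is a bijection, and let it be
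empty otherwise. An iterated degeneracy is the inclusion of the part
where the $i$th coordinate lies in $O_i'(\Phi)$ for a specified set of
indices $i$. The latching map is thus induced by the pushout product of
these $q$ inclusions. Each is an NDR pair by data invariant under
permutation of the factors: in the nonempty case, take the maximum of
the NDR functions of the factors and apply the NDR homotopy in all
factors at once. The formulas for products of NDR pairs and for the
associated cylinder retraction \cite[6.3, 7.1]{Steenrod} now give a
retraction compatible with $\tau$. It does not involve the $K$ or $R$
coordinates, so it is equivariant and natural.
\end{proof}

\begin{prop}\label{prop:compare}
Let $\oO\to\oO'$ be a map of admissible operads, let $K$ and $K'$ be
convex periodic modules over $\oO$ and $\oO'$, and let $K\to K'$ be a
map of periodic $\oO$-modules. Then, for rings $R$, the map
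\[
B_\bullet(\bar K,\bO,R)\longrightarrow B_\bullet(\bar K',\bO',R)
\]
is a natural homotopy equivalence in each degree and on realizations.
\end{prop}

\begin{proof}
The map $\bar KX\to\bar K'X$ is a natural homotopy equivalence by
Proposition~\ref{prop:convex}, and so is $\bO X\to\bO'X$ because the
spaces of both operads are contractible. All four functors preserve
natural homotopies, by using the same time parameter in every smash
factor. This proves the assertion in each degree.

Write $M_\bullet\to M'_\bullet$ for the map, viewed as a map of
simplicial functors from rings to $S^1$-spectra. For any functor $Z$
from rings to $S^1$-spectra, let $\Map(-,Z)$ be the space of natural
$S^1$-maps to $Z$ (formed in a larger Grothendieck universe if
necessary). It takes colimits to limits and natural cofibrations to
fibrations. By Proposition~\ref{prop:proper},
$\Map(M'_\bullet,Z)\to\Map(M_\bullet,Z)$ is therefore a degreewise weak
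equivalence of Reedy fibrant cosimplicial spaces. Every such map induces
a weak equivalence on $\Tot$ \cite[18.6.6]{Hirschhorn}, and here the
induced map is
\[
\Map(|M'_\bullet|,Z)\longrightarrow\Map(|M_\bullet|,Z).
\]
In particular it is a bijection on natural homotopy classes for every
$Z$. By the Yoneda lemma, $|M_\bullet|\to|M'_\bullet|$ is a natural
homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $C$ as a periodic $\oD$-module through $\oD\to\oA$, and let
\[
P(n)=F(n)\times C(n),
\]
with translation, $\tau$, and composition all acting diagonally. This is
a convex periodic $\oD$-module, since both factors are.
Proposition~\ref{prop:compare} applies to the projection $P\to F$ over
the identity of $\oD$, and to the projection $P\to C$ over $\oD\to\oA$.
It gives natural homotopy equivalences
\[
B(\bar F,\bar\bD,R)\longleftarrow B(\bar P,\bar\bD,R)
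\longrightarrow B(\bar C,\bT,R).
\]
The left term is $\bar B_{C_m}(S^1/C_m;R)$ by Proposition~\ref{prop:F},
and the right term is $\Ncyc B(\bT,\bT,R)$ by Proposition~\ref{prop:C}.
\end{proof}

\section{The original zigzag}\label{sec:zigzag}

The statement of \cite[5.1]{Norms} passes through two bar constructions
that our proof does not use. For completeness, we check that
Proposition~\ref{prop:compare} accounts for them as well.

Let $E^c(n)$ be the space of lists of affine maps $t\mapsto p_i+r_it$,
for $1\leq i\leq n$, with
\[
r_i\geq0,\qquad p_i+r_i\leq p_{i+1}-r_{i+1},\qquad
\text{where }(p_{n+1},r_{n+1})=(p_1+\ell,r_1).
\]
Let $E(n)$ be the subspace where every $r_i$ is positive. The subspace
where every $r_i$ is zero is $C(n)$. Likewise, let $\oD^c(n)$ be the
closure of $\oD(n)$ in the coordinates $(v_i,r_i)\in\bR^2$. Under
composition of affine maps, $\oD^c$ is an operad, admissible for the
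same reason as $\oD$. The modules $E$ over $\oD$ and $E^c$ over $\oD^c$
are periodic, with the same formula for $\tau$ as before, and they are
convex in the coordinates $(p_i,r_i)$. The module $C$ is a submodule of
$E^c$ on which $\oD^c$ acts through $\oA$. The framings $a_i(t,s)=r_i^s$
give a map of periodic $\oD$-modules $E\to F$.

The functors $\bar E$, $\bar E^c$, and $\bar C$ are those called
$\bar{\mathrm E}$, $\bar{\mathrm E}^c$, and $\bar{\mathrm C}^c$ in
\cite[\S5]{Norms}, and the monad of $\oD^c$ is the one called
$\bar\bD^c$. There a cyclically ordered configuration is recorded by its
radii, its framed centers $\zeta_i\in S^1$, and the angular gaps
$\phi_i$ between consecutive centers in $S^1/C_m$. The action of $C_m^n$
lets us arrange that $\zeta_{i+1}=\zeta_i+\phi_i$ for $i<n$. We then
lift to points $p_i$ with $p_{i+1}-p_i=\phi_i$, and, as in
Proposition~\ref{prop:F}, the remaining identifications are generated
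by~$\tau$.

Four applications of Proposition~\ref{prop:compare} now give the
following.

\begin{cor}
For every ring $R$, the maps
\begin{multline*}
\bar B_{C_m}(S^1/C_m;R)\longleftarrow B(\bar E,\bar\bD,R)
\longrightarrow B(\bar E^c,\bar\bD^c,R)\\
\longleftarrow B(\bar C,\bar\bD^c,R)\longrightarrow B(\bar C,\bT,R)
\end{multline*}
are natural homotopy equivalences of $S^1$-spectra, and they are
realizations of degreewise natural homotopy equivalences.
\end{cor}

Composing the third map with a natural homotopy inverse of the fourth
gives a natural homotopy equivalence
$B(\bar C,\bT,R)\to B(\bar E^c,\bar\bD^c,R)$. Together with
Proposition~\ref{prop:C}, this yields both displays of
\cite[5.1]{Norms} with exactly the terms stated there.

\begin{rem}
The first two maps in the corollary are those of \cite{Norms}. The last
arrow of the zigzag there is defined by sending the point of $\oA(n)$ to
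the list of $n$ constant maps at $0$ in $\oD^c(n)$. For $n=1$ this is
not the identity of $\oD^c$, so the resulting maps of bar constructions
commute with the faces but not with the degeneracies. Passing through
$B(\bar C,\bar\bD^c,R)$ repairs this. The issue does not arise in
Theorem~\ref{thm:main}, which uses only the map $\oD\to\oA$.
\end{rem}

\end{document}
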